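# A five-measurement Frauchiger–Renner paradox without post-selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The GHZ–FR paradox of Walleghem, Barbosa, Pusey and Weigert removes post-selection from the Frauchiger–Renner argument. It uses six measurements, and at least two of its predictions concern outcomes whose records never coexist. We construct a strongly contextual quantum model on a cycle of five many-outcome measurements, something known to be impossible with binary outcomes. It yields a paradox without post-selection in which every prediction concerns two outcomes and only one prediction is untestable. The resulting no-go theorems need that prediction to be correct in just one run. The numbers five, two and one are optimal among finite-dimensional unitary protocols.

## 1 Introduction

Frauchiger and Renner (FR) [1] showed that agents who apply quantum theory to one another can reach contradictory conclusions in certain post-selected runs of an experiment. Walleghem, Barbosa, Pusey and Weigert [2] strengthened the argument by building it on the strongly contextual GHZ–Mermin model [3]. Their GHZ–FR paradox occurs in every run, and only classical agents reason in it. Its central assumption, Born Compatibility, imposes the possibilistic Born rule on any outcomes that an agent *believes* she could collect.

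Our starting point is that at least two agents in that protocol hold this belief wrongly. The contradiction shows that they cannot both predict correctly in the same run, but each may still be right half of the time. We ask whether the failure can be forced onto one specified prediction, about one pair of outcomes, in every run.

A cycle of pairwise predictions has the right shape, since all its links but one can be made testable [4]. Existing results, however, point to a negative answer. Cycles of binary quantum measurements are never strongly contextual [5], so the paradoxes built on them need post-selection [6]. Moreover, six observables are necessary for a parity proof in which each observable lies in two contexts [7].

We show that these obstacles disappear when measurements have sufficiently many outcomes. Our main technical result, Theorem 1, is a strongly contextual quantum model on the pentagon. It gives a paradox that we call the *pentagon–FR paradox*. From it we derive the truth and agreement no-go theorems of Ref. [2] under weaker assumptions: the Born rule is applied only to pairs of outcomes, and a prediction about records that never coexist is only assumed not to fail in *every* run.

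**Outline.** Section 2 reviews the GHZ–FR paradox and shows why neither parity proofs nor two-party Bell models can serve our purpose. Section 3 presents the pentagon model and the paradox. Section 4 derives the no-go theorems. Section 5 establishes optimality and discusses earlier work, and Section 6 concludes. The longer proofs are in the appendices.

## 2 The role of inaccessible outcomes in the GHZ–FR paradox

### 2.1 Terminology

As in Ref. [2], a *superobserver* has quantum control over another agent's sealed lab, and an agent is *classical* if nobody in the protocol needs to model her quantumly.

A *unitary protocol* consists of a pure state on a finite-dimensional Hilbert space and a finite sequence of unitaries. Spacelike separated operations are ordered in a fixed frame. Each measurement writes its outcome into its own memory, where it stays intact for an interval of steps, its *lifetime*. In the Heisenberg picture, the record is a projective measurement that is constant over this interval. Records that are alive at the same step commute.

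A *context* is a set of measurements with commuting records. Its *prediction* is that the joint outcome is *possible*, meaning that it has nonzero Born probability. A context is *accessible* if the lifetimes of its members share a step, and *inaccessible* otherwise (compare Ref. [8]).

A family of predictions is *contradictory* if no assignment of outcomes satisfies all of them. This is strong contextuality in the sense of Ref. [9], and it is what removes the need for post-selection.

### 2.2 The GHZ–FR paradox

Three friends measure $Y$ on the qubits of a GHZ state and obtain bits $a,b,c$. Three superobservers then, in effect, undo these measurements and measure $X$, obtaining $u,v,w$. The predictions

$$u\oplus b\oplus c=1,\qquad a\oplus v\oplus c=1,\qquad a\oplus b\oplus w=1,\qquad u\oplus v\oplus w=0 \tag{1}$$

are contradictory.

The first context is accessible only if $a$ is erased before both $b$ and $c$, and similarly for the next two. At least two contexts are therefore inaccessible. Any three equations in (1) have a solution. By giving up two inaccessible predictions in alternate runs, one can satisfy every accessible prediction always and every inaccessible prediction at least half of the time.

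### 2.3 Parity proofs and two-party Bell models need two inaccessible contexts

This limitation is not special to the GHZ state.

**Proposition 1.** *A family of predictions with at most one inaccessible context is not contradictory in either of the following cases.*

*(a) The outcomes are bits and each prediction is a system of parity equations.*

*(b) The records belong to two parties acting on different tensor factors, each party has at most one record alive at a time, and each context consists of one measurement of each party.*

The proof is in Appendix C. Case (a) includes arguments based on the Peres–Mermin square, such as Ref. [10]. Case (b) includes two-party pseudo-telepathy with any number of settings and outcomes. We therefore need a different kind of model.

## 3 The pentagon–FR paradox

### 3.1 Strong contextuality on the pentagon

Indices $i$ are taken modulo 5. Let $q\ge 8$ be a power of two, let $\Gamma$ be the additive group $\mathbb F_q^5$, and put $N=q^5$. Choose disjoint sets $Y_1,\dots,Y_5\subset\mathbb F_q$ of size $\lfloor q/5\rfloor$, and define

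$$S_i=\{\,x\,(1,\xi,\xi^2,\xi^3,\xi^4)\;:\;x\in\mathbb F_q\setminus\{0\},\ \xi\in Y_i\,\}. \tag{2}$$

Each $S_i$ has $\nu=(q-1)\lfloor q/5\rfloor$ elements. Sets of this kind come from the theory of pseudorandom graphs without short odd cycles [11], and the form (2) adapts a construction of Kopparty [12].

The five conditions

$$a_i+a_{i+1}\in S_i,\qquad i=1,\dots,5, \tag{3}$$

have no common solution $a_1,\dots,a_5\in\Gamma$. Indeed, the five left-hand sides sum to zero in characteristic two. But five vectors, one from each $S_i$, are linearly independent by Vandermonde's determinant.

Quantum theory can nevertheless make each condition certain.

**Theorem 1 (Pentagon model).** *For every sufficiently large power of two $q$, there are a finite-dimensional Hilbert space $\mathcal H$, a unit vector $\Psi\in\mathcal H$ and five projective measurements $M_i=\{P_i^a\}_{a\in\Gamma}$ such that $M_i$ commutes with $M_{i+1}$ and*

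$$\langle\Psi|P_i^aP_{i+1}^b|\Psi\rangle=\begin{cases}1/(N\nu)&\text{if }a+b\in S_i,\\ 0&\text{otherwise.}\end{cases} \tag{4}$$

*In particular, this model is strongly contextual.*

The proof occupies Appendices A and B. We realise each context on its own space, and glue the five spaces together by prescribing their inner products. The gluing works if a closing equation holds and the overlaps are small enough. We solve that equation exactly by adding dimensions on which the state has no weight. The pseudorandomness of the $S_i$ keeps the overlaps small.

### 3.2 Description of the paradox

Three friends, Alice, Bob and Charlie, perform $M_1,M_2,M_3$ in sealed labs. A superobserver, Ursula, undoes their measurements and performs $M_4$. Wigner performs $M_5$. Measurement $M_i$ has outcome $a_i$, is recorded in a memory $L_i$, and is described by the unitary

$$U_i=\sum_{a\in\Gamma}P_i^a\otimes X^a_{L_i},\qquad X^a|b\rangle=|a+b\rangle .$$

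**Measurement protocol.** We use the schedule that Ref. [4] applies to the binary five-cycle.

1. The system is prepared in $\Psi$, and every memory in $|0\rangle$.
2. Alice measures, and then Bob measures.
3. Ursula applies $U_1^\dagger$, and then Charlie measures.
4. Ursula applies $U_2^\dagger$, and then measures.
5. Ursula applies $U_3^\dagger$, and then Wigner measures.

Since $U_i$ commutes with $U_{i+1}$, the accumulated unitary takes the successive values

$$U_1,\quad U_2U_1,\quad U_2,\quad U_3U_2,\quad U_3,\quad U_4U_3,\quad U_4,\quad U_5U_4 .$$

Throughout its lifetime, the record of $M_i$ therefore has the Heisenberg projectors

$$\sum_{b\in\Gamma}P_i^b\otimes|a+b\rangle\langle a+b|_{L_i},\qquad a\in\Gamma. \tag{5}$$

Neighbouring records commute and have the joint distribution (4). The contexts $\{M_1,M_2\},\dots,\{M_4,M_5\}$ are accessible, at the ends of steps 2 to 5 respectively. Only $\{M_5,M_1\}$ is inaccessible.

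**Reasoning steps.** Four classical onlookers $O_1,\dots,O_4$ know the whole protocol. At the end of step $i+1$, onlooker $O_i$ knows, correctly, that she could collect $a_i$ and $a_{i+1}$. She predicts $a_i+a_{i+1}\in S_i$.

Wigner knows only about the preparation and Alice's measurement. Like the superobservers of Ref. [2], he is unaware that a record has been erased, and believes that he can still ask for it. He predicts $a_5+a_1\in S_5$. By (5), the Born rule applied to the two records in the full unitary description gives the same prediction.

The five classical agents then meet. Their predictions are the conditions (3), so they reach a contradiction in every run.

*Remark 1 (Four predictions can be checked in the same run).* At the end of step $i+1$, the state is an eigenvector, with eigenvalue one, of the projector on $L_iL_{i+1}$ expressing $a_i+a_{i+1}\in S_i$. Onlooker $O_i$ can measure this projector without disturbing the protocol, and keep the result. Such checks go back to Deutsch [13] and are noted for the binary cycle in Ref. [4].

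## 4 Two pentagon–FR no-go theorems

### 4.1 The truth no-go theorem

The first two assumptions are those of Ref. [2].

**A1 (Universality of Quantum Theory).** Agents can perform quantum measurements. A sealed lab containing such an agent evolves unitarily, and a superobserver can apply quantum operations to it.

**A2 (Absoluteness of Observed Events).** In each run, each measurement that is performed has one observer-independent outcome.

Born Compatibility [2] requires an agent's prediction to hold in every run, for any set of outcomes that she believes she can collect jointly. We keep only the following part of it.

**A3 (Minimal Born Compatibility).** Suppose that a classical agent believes she can jointly collect the outcomes of *two* performed measurements, and applies the possibilistic Born rule to them.

- (i) If the pair is accessible, the outcomes satisfy her prediction in every run.
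- (ii) If it is inaccessible, they satisfy her prediction in at least one run.

The protocol may be repeated indefinitely, and clause (ii) puts no lower bound on the frequency of success.

**Theorem 2 (Truth no-go theorem).** *Assumptions A1, A2 and A3 are incompatible. More precisely, A1, A2 and A3(i) imply that, in every run of the pentagon–FR protocol, Alice and Wigner observe a pair of outcomes of Born probability zero.*

*Proof.* By A1 and Theorem 1, the protocol can be performed. By A2, each run has outcomes $a_1,\dots,a_5$. Applying A3(i) to the four onlookers gives the first four conditions in (3). Hence $a_5+a_1\notin S_5$ in every run, which contradicts A3(ii) for Wigner. ∎

### 4.2 The agreement no-go theorem

Following Ref. [2], we now replace absolute outcomes by personal ones. We need them only for pairs.

**A2′ (Pairwise Personal Knowledge).** A classical agent who believes she can jointly collect the outcomes of two performed measurements can, in each run, assign a value to each of them. The values may depend on the agent.

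**A2″ (Classical Agreement).** Classical agents who communicate classically assign the same value to any measurement to which they both assign one.

**A3′.** Assumption A3 holds, with "outcomes" read as the values assigned by the agent making the prediction.

**Theorem 3 (Agreement no-go theorem).** *Assumptions A1, A2′, A2″ and A3′ are incompatible.*

*Proof.* Run the protocol, and write $O_5$ for Wigner. By A2′, in each run $O_i$ has an assignment $\varphi_i:\{M_i,M_{i+1}\}\to\Gamma$. By A3′(ii), there is a run in which

$$\varphi_i(M_i)+\varphi_i(M_{i+1})\in S_i$$

holds for $i=5$. By A3′(i), it holds in that run for $i=1,\dots,4$ as well. The five agents are classical and communicate, so A2″ gives $\varphi_{i-1}(M_i)=\varphi_i(M_i)$. These common values solve (3), which is impossible. ∎

If the checks of Remark 1 are added, both proofs need clause (i) only for predictions that were tested on the records, and confirmed, in the run concerned.

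### 4.3 Ways to resolve the no-go theorems

**a. Reject clause (i).** The values attributed to two measurements may then violate a relation that their records were just verified to satisfy.

**b. Reject clause (ii).** This is forced on any theory with universal unitarity, absolute outcomes and the Born rule for coexisting records. Such a theory cannot treat the Born rule as even a rough guide to inaccessible correlations. The actual distribution of $(a_5,a_1)$ and its Born distribution must have disjoint supports.

**c. Reject personal values, agreement or universality.** These options remain as discussed in Ref. [2]. In particular, its principle of Born Practicality, which makes predictions conditional on actually learning the outcomes, also blocks the present paradox.

## 5 Comparison with the GHZ–FR paradox

### 5.1 Why the pentagon–FR paradox is stronger

Each assumption of Theorems 2 and 3 follows from the corresponding general principle in Ref. [2]. Our theorems therefore imply the two no-go theorems of that paper. Conversely, Section 2.2 shows that the GHZ–FR protocol is consistent with our assumptions, even if A3 is extended from pairs to arbitrary contexts.

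| Paradox | Measurements | Outcomes per prediction | Inaccessible contexts (best ordering) | Post-selection |
|---|---|---|---|---|
| FR [1] | 4 | 2 | 1 | yes |
| Binary five-cycle [4, 6] | 5 | 2 | 1 | yes |
| GHZ–FR [2] | 6 | 3 | 2 | no |
| Pentagon–FR | 5 | 2 | 1 | no |

No number in the last row can be lowered within unitary protocols. Predictions about single outcomes are clearly never contradictory, and the other two bounds are proved in Appendix C.

**Proposition 2.** *A contradictory family of predictions involves (a) at least one inaccessible context and (b) at least five measurements.*

Part (a) is an instance of Vorob'ev's extension argument [14]. The essential case of part (b) is the known impossibility of pseudo-telepathy with two settings per party [15].

The proof of (b) applies to any projective measurements in finite dimension, and Theorem 1 extends to longer cycles by repeating $M_5$. We thus also obtain the following.

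**Corollary.** *In finite dimension, the least number of projective measurements in a strongly contextual quantum model is five. With no bound on the number of outcomes, the $n$-cycle admits such a model if and only if $n\ge5$.*

The improvement has two costs. First, the measurements have $q^5$ outcomes and $\dim\mathcal H=O(q^{12})$, for a large constant $q$ that we have not estimated.

Second, Alice's and Wigner's measurements are timelike separated. The net operation unknown to Wigner is $U_4U_1^\dagger$. As in the GHZ–FR paradox, it undoes one measurement and performs another, and it commutes with his own. Here, however, the commutation does not come from spatial separation. Born Compatibility as stated in Ref. [2] makes no such distinction. A reader who accepts it only for separated systems is nevertheless constrained by the GHZ–FR paradox and not by ours.

### 5.2 Related work

**Paradoxes on cycles.** The closest protocols are those of Walleghem, Wagner, Yīng and Schmid [4] and of Nurgalieva and Vilasini [6]. Both use Hardy-like contextuality on the binary pentagon [16]. Ref. [4] justifies the inaccessible link by Commutation Irrelevance, which gives that pair its Born distribution. Clause A3(ii) asks only that the actual and Born distributions overlap. The theorem of Ref. [6] that quantum cycle paradoxes need post-selection concerns binary outcomes, and our result shows that this restriction is essential.

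**Minimal contextuality.** Xu and Cabello [17] characterised the compatibility graphs that admit quantum contextuality of some kind. Hossain [7] recently characterised the arrangements that admit state-dependent parity proofs with each observable in two contexts, and found that six observables are necessary. Theorem 1 goes below this number because the conditions (3) are not parity equations.

**Other no-go theorems.** Relativistic arguments [18] justify inaccessible predictions by simultaneity in some frame. Local Friendliness theorems [19], including a recent GHZ version [20], use free choices and a locality condition. Their assumptions differ from those considered here, and we claim no implication in either direction.

## 6 Conclusion

### 6.1 Summary

Five projective measurements on a cycle can be strongly contextual. This gives a Frauchiger–Renner paradox without post-selection that is minimal in its number of measurements, in the size of its predictions and in its number of untestable predictions. If quantum theory is universal, and classical agents agree on values that respect coexisting records, then one specified Born prediction of probability one is false in every run.

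### 6.2 Outlook

The main open question is how few outcomes suffice on the pentagon. Two do not, and our construction is presumably far from economical. It would also be interesting to know whether a single inaccessible context can suffice when all measurements are local to separated parties. Proposition 1 excludes the two most familiar routes.

## Appendix A. Proof of Theorem 1

All spaces are real, and may be complexified at the end. For $k,s\in\Gamma$, let $\chi_k(s)=(-1)^{\operatorname{Tr}(k\cdot s)}$, where $\operatorname{Tr}:\mathbb F_q\to\mathbb F_2$ is the field trace. Put

$$m_i(k)=\frac1\nu\sum_{s\in S_i}\chi_k(s),\qquad \lambda=\frac4{\lfloor q/5\rfloor},$$

and take $q$ large enough that $\lambda<1/4$.

**Lemma 1.** *(a) $|m_i(k)|\le\lambda$ for $k\ne0$. (b) For $i\ne j$, the $\nu^2$ sums $s+s'$ with $s\in S_i$ and $s'\in S_j$ are distinct.*

*Proof.* (a) The nonzero polynomial $k\cdot(1,\xi,\dots,\xi^4)$ has at most four roots. The sum of $\chi_k$ over $x\neq0$ in (2) is $q-1$ when $\xi$ is a root, and $-1$ otherwise. Hence $-1/(q-1)\le m_i(k)\le\lambda$.

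(b) A coincidence would give a nontrivial linear relation among at most four distinct Vandermonde vectors. ∎

Let $B_i=\mathbb R^{S_i}$, let $\psi_i\in B_i$ be the uniform unit vector, and let $R_i(k)$ be multiplication by $\chi_k$. Put $u_i(k)=R_i(k)\psi_i$. For $k\ne0$, write

$$u_i(k)=m_i(k)\psi_i+\sigma_i(k)w_i(k),\qquad \sigma_i=\sqrt{1-m_i^2},$$

where $w_i(k)$ is a unit vector orthogonal to $\psi_i$. We suppress the argument $k$ when it is the same throughout a formula.

**Lemma 2.** *For sufficiently large $q$, there are finite-dimensional spaces $K_i\supseteq B_i$, extensions of $R_i$ to orthogonal representations of $\Gamma$ on $K_i$, and maps $T_i=\psi_i\psi_{i+1}^{\mathsf T}+\Delta_i:K_{i+1}\to K_i$ with*

$$\Delta_i\psi_{i+1}=0,\qquad \Delta_i^{\mathsf T}\psi_i=0,\qquad \|\Delta_i\|+\lambda\le\tfrac14,$$

*which satisfy, for all $i$ and all $k\ne0$, the closing equation*

$$R_iT_iR_{i+1}T_{i+1}u_{i+2}=T_{i-1}^{\mathsf T}R_{i-1}T_{i-2}^{\mathsf T}u_{i-2}. \tag{6}$$

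This lemma is proved in Appendix B. Note that $\|T_i\|=1$ and that each $R_i(k)$ is a symmetric involution. We deduce the theorem by building operators from a Gram matrix, in the spirit of Ref. [21].

**Step 1: a positive Gram matrix.** Fix $k\in\Gamma$ and put $A_i=R_iT_i$. Define a symmetric block matrix $G(k)$ on $\bigoplus_iK_i$ by

$$G_{ii}=I,\qquad G_{i,i+1}=A_i,\qquad G_{i,i+2}=A_iA_{i+1}. \tag{7}$$

With five indices, this specifies every block exactly once. If $x=(x_i)$ satisfies $\|A_i^{\mathsf T}x_i\|\le\|x_i\|/4$ for all $i$, then

$$x^{\mathsf T}Gx\ \ge\ \sum_i\|x_i\|^2-\frac12\sum_i\|x_i\|\big(\|x_{i+1}\|+\|x_{i+2}\|\big)\ \ge\ 0. \tag{8}$$

For $k=0$, the matrix $G$ is the direct sum of the all-ones matrix on the span of the $\psi_i$ and its restriction to the vectors with $x_i\perp\psi_i$. Inequality (8) applies to the latter, so $G(0)\ge0$.

For $k\ne0$, let $n_i$ have component $u_i$ in $K_i$, component $-\psi_{i+1}$ in $K_{i+1}$, and no others. We have $A_i\psi_{i+1}=u_i$ and $A_i^{\mathsf T}u_i=\psi_{i+1}$. These identities make the components $i-1,i,i+1,i+2$ of $Gn_i$ vanish. The remaining component is

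$$A_{i-2}A_{i-1}u_i-A_{i+2}^{\mathsf T}A_{i+1}^{\mathsf T}\psi_{i+1},$$

which vanishes by (6) with $i-2$ in place of $i$. Thus $Gn_i=0$.

The inner product of $n_i$ with $w_j$ is $\sigma_i\delta_{ij}$. By subtracting a combination of the $n_i$ from $x$, we may therefore assume that $x_i\perp w_i$ for all $i$, without changing $x^{\mathsf T}Gx$. Then

$$A_i^{\mathsf T}x_i=m_i\langle\psi_i,x_i\rangle\psi_{i+1}+\Delta_i^{\mathsf T}R_ix_i$$

has norm at most $\|x_i\|/4$. By (8), $G(k)\ge0$.

**Step 2: the Hilbert space.** Let $J_i(k)$ be the restriction of $G(k)^{1/2}$ to $K_i$, so that $J_i(k)^{\mathsf T}J_j(k)=G_{ij}(k)$. Put $\mathcal H=\mathbb R^\Gamma\otimes\bigoplus_jK_j$ and

$$J_i=\sum_k|k\rangle\langle k|\otimes J_i(k):\ \mathbb R^\Gamma\otimes K_i\to\mathcal H .$$

This is an isometry, and we call its range $\mathcal K_i$. Its domain carries two commuting representations of $\Gamma$,

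$$\rho_i(l)=X^l\otimes I,\qquad \rho_i'(l)=X^l\otimes R_i(l).$$

Since $J_i^{\mathsf T}J_{i+1}=\sum_k|k\rangle\langle k|\otimes R_i(k)T_i$, we have

$$J_i^{\mathsf T}J_{i+1}\,\rho_{i+1}(l)=\rho_i'(l)\,J_i^{\mathsf T}J_{i+1}. \tag{9}$$

**Step 3: the measurements.** On $\mathcal K_{i-1}+\mathcal K_i$, define

$$\pi_i(l)\,(J_{i-1}x+J_ix')=J_{i-1}\rho'_{i-1}(l)x+J_i\rho_i(l)x' .$$

By (9), this rule preserves inner products. It is therefore well defined, and gives an orthogonal representation of $\Gamma$. Extend it by the identity on the orthogonal complement. Then

$$P_i^a=\frac1N\sum_l\chi_l(a)\,\pi_i(l)$$

defines a projective measurement on $\mathcal H$.

**Step 4: commutation.** Both $\pi_i$ and $\pi_{i+1}$ preserve $\mathcal K_i$, where they act as $\rho_i$ and $\rho_i'$ and so commute. Let $Q=I-J_iJ_i^{\mathsf T}$. On $\mathcal K_i^\perp$, the representation $\pi_i$ preserves $Q\mathcal K_{i-1}$ and is the identity on its complement. The same holds for $\pi_{i+1}$ and $Q\mathcal K_{i+1}$. These two subspaces are orthogonal, because (7) gives

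$$J_{i-1}^{\mathsf T}QJ_{i+1}=\sum_k|k\rangle\langle k|\otimes\big(G_{i-1,i+1}-G_{i-1,i}G_{i,i+1}\big)(k)=0.$$

Hence $\pi_i$ and $\pi_{i+1}$ commute on all of $\mathcal H$.

**Step 5: the statistics.** The five unit vectors $J_i(|0\rangle\otimes\psi_i)$ coincide, since $\langle\psi_i,T_i\psi_{i+1}\rangle=1$. Call this vector $\Psi$. Computing in $\mathcal K_i$ gives $\langle\Psi,\pi_i(k)\pi_{i+1}(l)\Psi\rangle=\delta_{kl}\,m_i(l)$. Therefore

$$\langle\Psi,P_i^aP_{i+1}^b\Psi\rangle=\frac1{N^2}\sum_l\chi_l(a+b)\,m_i(l),$$

which equals (4) by Fourier inversion. ∎

## Appendix B. Proof of Lemma 2

Constants in $O(\cdot)$ are absolute. The arguments $k,l$ are nonzero unless stated otherwise.

### B.1 Construction

Let $K_i=B_i\oplus D_i\oplus E_i\oplus F_i$, where $D_i$ and $E_i$ are copies of $B_{i+1}\otimes\mathbb R^\Gamma$, and $F_i=B_{i-1}\otimes\mathbb R^\Gamma$. On the three new summands, let $R_i(k)=I\otimes X^k$. The vectors

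$$d_i(k)=w_{i+1}(k)\otimes|k\rangle\in D_i,\qquad e_i(k)=w_{i+1}(k)\otimes|k\rangle\in E_i,\qquad f_i(k)=w_{i-1}(k)\otimes|k\rangle\in F_i$$

form an orthonormal family.

Define two maps, each zero on the orthogonal complement of the stated domain.

- $\Lambda_i:K_{i+1}\to K_i$ sends $x\in B_{i+1}\cap\psi_{i+1}^\perp$ to $(x\otimes|0\rangle,\,x\otimes|0\rangle)\in D_i\oplus E_i$.
- $\Theta_i:K_{i-1}\to K_i$ sends $x\in B_{i-1}\cap\psi_{i-1}^\perp$ to $\sqrt2\,x\otimes|0\rangle\in F_i$.

Fix $\varepsilon=1/8$ and define the scalar functions

$$\begin{aligned}
h_i&=m_{i-2}m_{i-1}-m_im_{i+1}m_{i+2}, &\qquad \alpha_i&=\frac{h_i}{\varepsilon\sigma_i\sigma_{i+2}},\\
\beta_i&=\frac{m_{i-2}\sigma_{i-1}}{\sigma_{i+2}}, & \gamma_i&=\varepsilon\big(\sigma_{i-2}\beta_{i-1}-m_{i+2}\sigma_{i+1}\big).
\end{aligned}$$

Since $m_{i-3}=m_{i+2}$, we have $\gamma_i=\varepsilon m_{i+2}(m_{i+1}^2-m_{i-2}^2)/\sigma_{i+1}$. Lemma 1 then gives $\beta_i=O(q^{-1})$, $\alpha_i=O(q^{-2})$ and $\gamma_i=O(q^{-3})$.

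Next define the following vectors, in this order:

$$\begin{aligned}
y_i(k)&=R_i(k)\sum_{l}\alpha_{i-1}(l)\,\langle w_{i-1}(l),u_{i-1}(k)\rangle\,d_i(l)&&\in D_i,\\
p_i&=(m_{i-2}\,y_i+\gamma_iR_id_i)/(\varepsilon\sigma_{i+2})&&\in D_i,\\
t_i(k)&=\sum_{l}\langle p_{i-1}(l),y_{i-1}(k)\rangle\,e_i(l)&&\in E_i,\\
r_i&=R_i(t_i+\gamma_ie_i)/(\varepsilon\sigma_{i+2})&&\in E_i.
\end{aligned}$$

Finally, set

$$\Delta_i=\varepsilon\Lambda_i+\varepsilon\Theta_{i+1}^{\mathsf T}+\sum_{l}\Big[\alpha_iw_id_{i+1}^{\mathsf T}+\frac{\beta_i}{\sqrt2}f_i(d_{i+1}+e_{i+1})^{\mathsf T}+(p_i+r_i)e_{i+1}^{\mathsf T}\Big](l). \tag{10}$$

Clearly $\Delta_i\psi_{i+1}=0$ and $\Delta_i^{\mathsf T}\psi_i=0$.

### B.2 The closing equation

From (10) we read off

$$\begin{aligned}
\Delta_iu_{i+1}&=\varepsilon\sigma_{i+1}R_i(d_i+e_i),\\
\Delta_i(d_{i+1}+e_{i+1})&=\alpha_iw_i+\sqrt2\beta_if_i+p_i+r_i,\\
\Delta_{i-1}^{\mathsf T}u_{i-1}&=R_i(\sqrt2\varepsilon\sigma_{i-1}f_i+y_i),\\
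\Delta_{i-1}^{\mathsf T}f_{i-1}&=\beta_{i-1}(d_i+e_i)/\sqrt2,\\
\Delta_{i-1}^{\mathsf T}y_{i-1}&=\varepsilon\sigma_{i-2}\alpha_{i-2}w_i+t_i .
\end{aligned}$$

The last line uses the fact that only the term $l=k$ of $y_{i-1}(k)$ has second factor $|0\rangle$.

By the first two identities, the left-hand side of (6) is

$$m_{i+1}m_{i+2}u_i+\varepsilon m_{i+2}\sigma_{i+1}(d_i+e_i)+\varepsilon\sigma_{i+2}R_i\big(\alpha_iw_i+\sqrt2\beta_if_i+p_i+r_i\big).$$

By the last three, the right-hand side is

$$m_{i-2}m_{i-1}\psi_i+m_{i-2}R_i\big(\sqrt2\varepsilon\sigma_{i-1}f_i+y_i\big)+\varepsilon\sigma_{i-2}\beta_{i-1}(d_i+e_i)+\varepsilon\sigma_{i-2}\alpha_{i-2}w_i+t_i .$$

The components in $F_i$, $D_i$ and $E_i$ agree by the definitions of $\beta_i$, $p_i$ and $r_i$ respectively.

In $B_i$ we use $R_iw_i=\sigma_i\psi_i-m_iw_i$, which follows from $R_iu_i=\psi_i$. The coefficient of $\psi_i$ on the left is $m_im_{i+1}m_{i+2}+h_i=m_{i-2}m_{i-1}$, as on the right. The coefficient of $w_i$ on the left is

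$$\sigma_im_{i+1}m_{i+2}-\frac{m_ih_i}{\sigma_i}=\frac{m_{i+1}m_{i+2}-m_{i-2}m_{i-1}m_i}{\sigma_i}=\frac{h_{i-2}}{\sigma_i}=\varepsilon\sigma_{i-2}\alpha_{i-2},$$

again as on the right. This proves (6).

### B.3 The norm bound

For a family of vectors $x(k)$, let $\|x\|_{\rm fr}$ be the operator norm of the matrix with columns $x(k)$. Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\operatorname{off}(\cdot)$ for the Hilbert–Schmidt norm of the off-diagonal part. We use five facts.

**(F1)** $\|x\|_{\rm fr}^2\le\max_k\|x(k)\|^2+\operatorname{off}\big(\langle x(k),x(l)\rangle\big)$. This follows by splitting the Gram matrix into its diagonal and the rest.

**(F2)** $\|c\,w_i\|_{\rm fr}=O(q^{3/2})\max_k|c(k)|$ for any scalar function $c$. Indeed, $\sum_{k\in\Gamma}u_i(k)u_i(k)^{\mathsf T}=(N/\nu)I$ on $B_i$, and $\sigma_iw_i$ is a fixed projection of $u_i$.

**(F3)** For $k\ne l$,

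$$\langle w_i(k),w_i(l)\rangle=\frac{m_i(k+l)-m_i(k)m_i(l)}{\sigma_i(k)\sigma_i(l)}=O(q^{-1}).$$

**(F4)** Multiplying the $(k,l)$ entry of a matrix by $m_i(k+l)$, for all $k,l$, does not increase its operator norm. This operation is an average of conjugations by the matrices $\operatorname{diag}(\chi_k(s))_k$ with $s\in S_i$.

**(F5)** For a function $g$ on $\Gamma$, let $C[g]=(g(k+l))_{k,l\in\Gamma}$. Then $\|C[m_im_j]\|=N/\nu^2=O(q)$ for $i\ne j$. Indeed, the eigenvalues are $\sum_{k\in\Gamma}m_i(k)m_j(k)\chi_k(s)$ for $s\in\Gamma$. This is $N/\nu^2$ times the number of representations of $s$ in $S_i+S_j$, which is at most one by Lemma 1(b).

**The vectors $y_i$.** Write $a=i+1$ and $b=i-1$. Put $g=h_b/(\varepsilon\sigma_a^2\sigma_b^2)$ away from zero, and $g(0)=0$. Since $h_b(0)=0$, we have $g=O(q^{-2})$ and $g=h_b/\varepsilon+O(q^{-4})$ on all of $\Gamma$. By (F4) and (F5),

$$\|C[g]\|\le O(q)+N\cdot O(q^{-4})=O(q),\qquad \|C[g\,m_b]\|=O(q).$$

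With $\bar u_a=u_a-m_a\psi_a$, the definition of $y_i$ becomes

$$y_i(k)=\sum_{j\in\Gamma}Z(k,j)\,\bar u_a(k+j)\otimes|j\rangle,\qquad Z(k,j)=g(k+j)\big[m_b(j)-m_b(k)m_b(k+j)\big].$$

The column $j=0$ has entries $O(q^{-2})$. Let $Z_1$ be the rest of $Z$. Its entries are $O(q^{-3})$ and vanish for $j=k$. Restricting all matrices to nonzero indices, we have

$$Z_1=C[g]\operatorname{diag}(m_b)-\operatorname{diag}(m_b)\,C[g\,m_b].$$

Thus $\|Z_1\|=O(1)$, and $\|Z_1\|_2\le N\cdot O(q^{-3})=O(q^2)$.

Let $Z_2(k,j)=Z_1(k,j)\,m_a(k+j)$. Then $\|Z_2\|=O(1)$ by (F4). Its entries are $O(q^{-4})$, so $\|Z_2\|_2=O(q)$.

Now $\langle\bar u_a(k+j),\bar u_a(l+j)\rangle=m_a(k+l)-m_a(k+j)m_a(l+j)$. For $k\ne l$, this gives

$$\langle y_i(k),y_i(l)\rangle=m_a(k+l)\,(Z_1Z_1^{\mathsf T})_{kl}-(Z_2Z_2^{\mathsf T})_{kl}+O(q^{-5}),$$

where the last term comes from $j=0$. The three terms have off-diagonal norms at most $\lambda\|Z_1\|\|Z_1\|_2$, $\|Z_2\|\|Z_2\|_2$ and $O(1)$. Also $\|y_i(k)\|^2\le\sum_jZ(k,j)^2$. Hence

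$$\|y_i(k)\|^2=O(q^{-1}),\qquad \operatorname{off}\big(\langle y_i(k),y_i(l)\rangle\big)=O(q). \tag{11}$$

**The vectors $p_i$.** We have

$$p_i(k)=c(k)\,y_i(k)+c'(k)\,w_{i+1}(k)\otimes|0\rangle,\qquad c=O(q^{-1}),\quad c'=O(q^{-3}).$$

Apply (F1) and (11) to the first term, and (F2) to the second. This gives

$$\|p_i\|_{\rm fr}=O(q^{-1/2}). \tag{12}$$

**The vectors $r_i$.** Put

$$z(k,l)=\langle p_i(l),y_i(k)\rangle=c(l)\langle y_i(l),y_i(k)\rangle+O(q^{-5}),$$

where the error bound uses $Z(k,0)=O(q^{-2})$. By (11) and (12),

$$z(k,k)=O(q^{-2}),\qquad \operatorname{off}(z)=O(1),\qquad \sum_lz(k,l)^2\le\|p_i\|_{\rm fr}^2\,\|y_i(k)\|^2=O(q^{-2}).$$

We can write

$$R_{i+1}(k)\,t_{i+1}(k)=z(k,k)\,w_{i+2}(k)\otimes|0\rangle+x(k),\qquad x(k)=\sum_{j\ne0,k}z(k,k+j)\,w_{i+2}(k+j)\otimes|j\rangle .$$

Let $V(k,j)=|z(k,k+j)|$ for $j\ne0,k$, and $V(k,j)=0$ otherwise. Then $\|V\|_2=\operatorname{off}(z)=O(1)$. By (F3),

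$$|\langle x(k),x(l)\rangle|\le O(q^{-1})\,(VV^{\mathsf T})_{kl}\qquad(k\ne l).$$

So (F1) gives $\|x\|_{\rm fr}^2\le O(q^{-2})+O(q^{-1})\|V\|_2^2=O(q^{-1})$. The remaining terms of $r_{i+1}(k)$ have the form $O(q^{-2})\,w_{i+2}(k)\otimes|0\rangle$, and are bounded by (F2). Therefore, for every $i$,

$$\|r_i\|_{\rm fr}=O(q^{-1/2}). \tag{13}$$

**Conclusion.** The first two terms of (10) have orthogonal supports and orthogonal ranges, so their sum has norm $\sqrt2\varepsilon$. Since the vectors $d,e,f$ are orthonormal, (F2), (12) and (13) give

$$\|\Delta_i\|\le\sqrt2\varepsilon+\|\alpha_iw_i\|_{\rm fr}+\max_k|\beta_i(k)|+\|p_i\|_{\rm fr}+\|r_i\|_{\rm fr}=\frac{\sqrt2}8+O(q^{-1/2}).$$

As $\sqrt2/8<1/4$ and $\lambda=O(q^{-1})$, Lemma 2 follows. ∎

## Appendix C. Proofs of Propositions 1 and 2

Let $\psi$ be the initial state, and let $\mathcal L_t$ be the set of measurements alive at step $t$. We repeatedly use the fact that a possible outcome of part of a context extends to a possible outcome of the whole context.

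**Lemma 3.** *The predictions along a cycle of measurements that alternate between two tensor factors are not contradictory.*

*Proof.* Let the cycle be $P_1,Q_1,\dots,P_n,Q_n$, and regard $\psi$ as a matrix $\Phi$. Then $(P\otimes Q)\psi\ne0$ exactly when $P\Phi Q^{\mathsf T}\ne0$. Summing over all outcomes gives

$$\sum_{a_1,b_1,\dots,a_n,b_n}\operatorname{tr}\prod_{j=1}^n\Big(P_j^{a_j}\,\Phi\,(Q_j^{b_j})^{\mathsf T}\,\Phi^\dagger\Big)=\operatorname{tr}\big[(\Phi\Phi^\dagger)^n\big]>0 .$$

Choose a nonzero term. In it, every factor $P_j^{a_j}\Phi(Q_j^{b_j})^{\mathsf T}$ is nonzero. So is every factor $(Q_j^{b_j})^{\mathsf T}\Phi^\dagger P_{j+1}^{a_{j+1}}$, read cyclically, and this is the adjoint of $P_{j+1}^{a_{j+1}}\Phi(Q_j^{b_j})^{\mathsf T}$. All neighbouring pairs of outcomes are therefore possible. ∎

**Proof of Proposition 1(a).** If the equations have no solution, some of them sum to $0=1$. Assign each accessible equation in this sum to a step at which its context is alive, and add up those assigned to the same step. This gives, for each step $t$, an equation that holds with certainty and has support $I_t\subseteq\mathcal L_t$. The equations of the inaccessible context add up to one more, with support $I_0$.

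For a set $X$ of measurements, let $\Omega(X)$ be the product of their $\pm1$-valued record observables, in a fixed order in which lifetimes that end earlier stand further left. Then $\Omega(I_t)\psi=s_t\psi$ for signs $s_t$. The relation $0=1$ says that $I_0$ is the symmetric difference of the other $I_t$, and that $s_0=-\prod_{t\ge1}s_t$.

Put $X_t=I_1\triangle\cdots\triangle I_t$. Members of $X_t$ outside $\mathcal L_{t+1}$ have already been erased, so they stand to the left of all members of $\mathcal L_{t+1}$. The latter commute with one another. Hence

$$\Omega(X_t)\,\Omega(I_{t+1})=\Omega(X_{t+1}).$$

By induction, $\Omega(X_t)\psi=s_1\cdots s_t\,\psi$. At the last step this gives $s_0=\prod_{t\ge1}s_t$, a contradiction. ∎

**Proof of Proposition 1(b).** View the contexts as edges of a graph. Suppose that the accessible edges contain a cycle, and take the measurement on it whose lifetime ends first. Both its neighbours are alive at its last step. They belong to the same party, which is excluded.

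The accessible edges thus form a forest, and the whole graph has at most one cycle. Assign outcomes on that cycle by Lemma 3, and extend along the remaining trees. ∎

**Proof of Proposition 2(a).** Suppose that all contexts are accessible. Choose a possible outcome for $\mathcal L_1$. Given one for $\mathcal L_t$, restrict it to $\mathcal L_t\cap\mathcal L_{t+1}$ and extend it to $\mathcal L_{t+1}$. Since lifetimes are intervals, no measurement receives two values. The resulting assignment satisfies every prediction. ∎

**Proof of Proposition 2(b).** Consider the commutation graph of at most four measurements. We find an assignment that is possible on every clique.

Unless the graph is the four-cycle, it has a vertex whose neighbours form a clique. Remove that vertex, assign the others by induction, and extend the assignment from its neighbours to the vertex itself.

For the four-cycle, the two pairs of opposite measurements generate commuting finite-dimensional $*$-algebras. The Hilbert space is then a direct sum of invariant tensor products, with one algebra acting on each factor. Apply Lemma 3 to a nonzero component of $\psi$. Outcomes that are possible for this component are possible for $\psi$. ∎

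## References

[1] D. Frauchiger and R. Renner, *Quantum theory cannot consistently describe the use of itself*, Nat. Commun. 9, 3711 (2018).

[2] L. Walleghem, R. S. Barbosa, M. F. Pusey and S. Weigert, *A refined Frauchiger–Renner paradox based on strong contextuality*, Quantum 10, 2116 (2026), arXiv:2409.05491.

[3] D. M. Greenberger, M. A. Horne and A. Zeilinger, *Going beyond Bell's theorem*, in Bell's Theorem, Quantum Theory and Conceptions of the Universe (Kluwer, 1989); N. D. Mermin, Phys. Rev. Lett. 65, 3373 (1990).

[4] L. Walleghem, R. Wagner, Y. Yīng and D. Schmid, *Extended Wigner's friend paradoxes do not require nonlocal correlations*, arXiv:2310.06976.

[5] L. Santos and B. Amaral, *On possibilistic conditions to contextuality and nonlocality*, arXiv:2011.04111.

[6] N. Nurgalieva and V. Vilasini, *Any theory that admits a Wigner's Friend type multi-agent paradox is logically contextual*, arXiv:2502.03874.

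[7] T. Hossain, *Outerplanarity decides all-versus-nothing proofs of contextuality*, arXiv:2612.00315.

[8] D. Schmid, Y. Yīng and M. Leifer, *A review and analysis of six extended Wigner's friend arguments*, arXiv:2308.16220.

[9] S. Abramsky and A. Brandenburger, *The sheaf-theoretic structure of non-locality and contextuality*, New J. Phys. 13, 113036 (2011).

[10] J. Szangolies, *The quantum Rashomon effect: a strengthened Frauchiger–Renner argument*, arXiv:2011.12716.

[11] N. Alon, *Explicit Ramsey graphs and orthonormal labelings*, Electron. J. Combin. 1, R12 (1994); N. Alon and N. Kahale, *Approximating the independence number via the θ-function*, Math. Program. 80, 253 (1998).

[12] S. Kopparty, *Cayley graphs*, lecture notes, Rutgers University.

[13] D. Deutsch, *Quantum theory as a universal physical theory*, Int. J. Theor. Phys. 24, 1 (1985).

[14] N. N. Vorob'ev, *Consistent families of measures and their extensions*, Theory Probab. Appl. 7, 147 (1962).

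[15] N. Gisin, A. A. Méthot and V. Scarani, *Pseudo-telepathy: input cardinality and Bell-type inequalities*, Int. J. Quantum Inf. 5, 525 (2007).

[16] A. Cabello, P. Badziąg, M. Terra Cunha and M. Bourennane, *Simple Hardy-like proof of quantum contextuality*, Phys. Rev. Lett. 111, 180404 (2013).

[17] Z.-P. Xu and A. Cabello, *Necessary and sufficient condition for contextuality from incompatibility*, Phys. Rev. A 99, 020103(R) (2019).

[18] G. Leegwater, *When Greenberger, Horne and Zeilinger meet Wigner's friend*, Found. Phys. 52, 68 (2022); N. Ormrod and J. Barrett, *A no-go theorem for absolute observed events without inequalities or modal logic*, arXiv:2209.03940.

[19] K.-W. Bong et al., *A strong no-go theorem on the Wigner's friend paradox*, Nat. Phys. 16, 1199 (2020).

[20] Y. Xiang, *Absoluteness of observed events in local friendliness: a deterministic GHZ–Wigner's-friend no-go theorem*, arXiv:2612.43244.

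[21] M. Navascués, S. Pironio and A. Acín, *A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations*, New J. Phys. 10, 073013 (2008).
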